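\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Zs}{\mathsf{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\PExp}{PExp}
\DeclareMathOperator{\PLog}{PLog}

\title{The Superconformal Index of the $(2,0)$ Theories\\ of Types $D$ and $E$ and Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the fully refined superconformal index of the six-dimensional $(2,0)$ theory of every $ADE$ type, in the form of the sum over self-dual strings proposed by Kim and Razamat. We prove that it is an integral power series with the predicted $S_3\times\Z_2$ symmetry, that it has the predicted expansion in superconformal characters, and that it specializes to the vacuum character of the $W$-algebra. The elliptic genera of the strings are obtained from a finite recursion along simple roots. Factorization of their generating series, together with modularity, cancels the poles of a manifestly symmetric double sum. A wall-crossing argument then identifies this double sum with the index.
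\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Index of the $(2,0)$ Theories}

To each simple simply-laced Lie algebra $\g$, physics attaches a six-dimensional $(2,0)$ superconformal field theory. Its superconformal index \cite{BBMR} is a signed count of protected local operators. Any formula for it has to define an element of
\[
\Oc=\Z[[p_1,p_2,p_3,x,y]]/(xy-p_1p_2p_3)
\]
which is invariant under $S_3\times\Z_2$. Here $S_3$ permutes the $p_i$ and $\Z_2$ exchanges $x$ and $y$. For example, the index of a free tensor multiplet is the plethystic exponential $\PExp(\mathsf f)$ of
\[
\mathsf f=\frac{x+y-p_1p_2-p_1p_3-p_2p_3+p_1p_2p_3}{(1-p_1)(1-p_2)(1-p_3)}.
\]

Let $r$ be the rank of $\g$ and $\Lambda_+$ the monoid spanned by the simple roots. The theory contains strings of every charge $k\in\Lambda_+$, called M-strings. Their elliptic genera $Z_k$ are Jacobi forms in $p_1,p_2,x$ with nome $p_3$. They are characterized in Definition \ref{def:system} and constructed in Theorem \ref{thm:existence}. Kim and Razamat \cite{KR} propose to compute six-dimensional indices from such genera. For the $(2,0)$ theories their prescription reads
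\begin{equation}\label{eq:index}
\mathcal I_\g=\PExp(r\,\mathsf f)\cdot\Sigma_\g,\qquad
\Sigma_\g=\sum_{k\in\Lambda_+}x^{|k|}Z_k,
\end{equation}
where $|k|$ is the height of $k$, and each $Z_k$ is expanded first in $p_3$ and then in $p_1,p_2$. The summands contain arbitrarily negative powers of $p_1$ and $p_2$, and $p_3$ enters in a different way from the other variables. So it is not evident that \eqref{eq:index} has any of the properties of an index.

\subsubsection{Main Result}

Let $d_1,\dots,d_r$ be the degrees of the fundamental invariants of $\g$. Following \cite{BM}, set
\begin{align*}
\chi_d&=\frac{x^{d-2}\prod_{i<j}(x-p_ip_j)-y^{d-2}\prod_{i<j}(y-p_ip_j)}{(x-y)(1-p_1)(1-p_2)(1-p_3)},\\
\Omega&=\prod_{i=1}^3\frac{(x-p_i)(y-p_i)}{1-p_i}.
\end{align*}
The $\chi_d$ are the characters of the half-BPS multiplets. The characters of the short multiplets that can recombine are, up to sign, $\Omega$ times characters of $\mathfrak{su}(3)\oplus\mathfrak{su}(2)$ \cite[Thm.~3.13]{BM}.

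\begin{theorem*}[Theorem \ref{thm:main}]
Let $\g$ be of type $A$, $D$ or $E$. The sum $\Sigma_\g$ converges coefficientwise, and $\mathcal I_\g$ is an $S_3\times\Z_2$-invariant element of $\Oc$. There is an invariant $F_\g\in\Oc$ with
\[
\mathcal I_\g=\PExp\left(\chi_{d_1}+\dots+\chi_{d_r}+\Omega F_\g\right).
\]
\end{theorem*}

In particular, on the locus $x=p_1$, $y=p_2p_3$ the index is $\prod_j\prod_{n\geq d_j}(1-p_1^n)^{-1}$, and similarly on its five images under $S_3\times\Z_2$. This is the vacuum character of the $W$-algebra of $\g$, as predicted in \cite{BRR}.

The $(2,0)$ theories have no mathematical definition. That \eqref{eq:index} counts their operators remains a physical proposal, and our theorem is a statement about the series itself.

\subsubsection{M5-Branes}

Expressions for the index as an integral of three instanton partition functions go back to \cite{KKK,LV}. They have not been evaluated in general. For type $A$, the theory of M5-branes, Bullimore and Mouland \cite{BM} and Okazaki \cite{Oka} recently proposed a sum over plane partitions. Its symmetry and its expansion in characters are Conjectures 3.4 and 3.15 of \cite{BM}, and the extension to types $D$ and $E$ is left open there. Okazaki also proposes an instanton formula in type $D$. Among the $(2,0)$ theories, \cite{KR} treats type $A$, and the rotation symmetry serves there as a check of the prescription. Our theorem gives the extension to types $D$ and $E$, together with the analogues of both conjectures.

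\subsubsection{The Modular Bootstrap}

In type $A$ the M-string genera are sums over Young diagrams \cite{HIKLV}. For types $D$ and $E$, Duan and Nahmgoong \cite{DN} compute them at low charge from a modular ansatz, building on \cite{GHKK}. They propose to reach all charges through a conjectural vanishing bound. Since \eqref{eq:index} involves all charges, we solve their conditions directly, without such a bound.

\subsection{Strategy}

The proof rests on a factorization property: the series $\sum_kZ_ka^k$ is the plethystic exponential of a series whose only denominator is $(1-p_1)(1-p_2)$. Combining a property of this kind with a rigidity argument follows Okounkov's proof of Nekrasov's formula \cite{Oko}.

\subsubsection{Factorization at Torsion Points}

Factorization describes the poles of the $Z_k$ at roots of unity. As in Liu's proof of the rigidity of elliptic genera \cite{Liu}, modularity carries this information to all torsion points. In Section \ref{sec:fact} we deduce that the poles along $p_2^n=p_3^c$ cancel in the double sum
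\begin{equation}\label{eq:double}
W=\sum_{k,l\in\Lambda_+}p_1^{-(k,l)}x^{|k|+|l|}\,Z_k\cdot\left(Z_l|_{p_2\leftrightarrow p_3}\right).
\end{equation}
Related gluings of partition functions appear in \cite{KKK,LV,Oka}.

\subsubsection{Recursion Along Simple Roots}

In Section \ref{sec:strings} we require the $Z_k$ along each line $k+\Z\alpha_i$ to be the coefficients of an element in a finite-dimensional space of $qq$-character expectation values \cite{Nek}. This gives a recursion modelled on the Frenkel--Mukhin algorithm \cite{FM}. A theorem of Kontsevich and Soibelman \cite{KS} shows that the recursion preserves factorization. Rigidity shows that different simple roots give the same answer.

\subsubsection{Wall-Crossing}

In Section \ref{sec:wall} we expand \eqref{eq:double} in the regime $|p_2|=|p_3|^\sigma$. By the cancellation of poles, the result is independent of $\sigma$, so it is symmetric in $p_2$ and $p_3$. As $\sigma\to0$, only the terms with $l=0$ survive and we recover $\Sigma_\g$. A similar reduction of a multiple sum to a simple one occurs for giant graviton expansions \cite{GL,Ima}.

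\subsection{Future Directions}

\subsubsection{Instanton Sums}
We do not prove that \eqref{eq:index} agrees with the type $D$ formula of \cite{Oka}. The natural first step is to verify Definition \ref{def:system} for the orthogonal instanton partition function.

\subsubsection{Theories with $(1,0)$ Supersymmetry}
The cancellation of poles uses only modularity and factorization. We expect it to extend to the other theories in \cite{KR}. With a gauge algebra, poles in the gauge fugacities have to be controlled as well.

\section{Setup}

\subsection{Notation}

We normalize $(\alpha,\alpha)=2$ for all roots. For $k=\sum k_i\alpha_i$ we write $a^k=\prod a_i^{k_i}$, and $k'\leq k$ means $k-k'\in\Lambda_+$. With $\e(z)=e^{2\pi iz}$, we abbreviate
\[
t=p_1=\e(\eps_1),\quad p=p_2=\e(\eps_2),\quad q=p_3=\e(\tau),\quad x=\e(\Delta),\quad\kappa=tp.
\]
We set $\PExp(f)=\exp\left(\sum_{n>0}\psi_n(f)/n\right)$, where $\psi_n$ raises every multiplicative variable to the $n$-th power. Its inverse is $\PLog$.

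\subsection{Jacobi Forms}

A meromorphic function $\phi(z;\tau)$ on $\C^m\times\mathbb H$ is a \textbf{Jacobi form} of weight $w$ and index $\iota$, a quadratic form in $z$, if
\begin{align}
\phi\left(\frac z{C\tau+D};\frac{A\tau+B}{C\tau+D}\right)&=(C\tau+D)^w\,\e\left(\frac{C\iota(z)}{C\tau+D}\right)\phi(z;\tau),\label{eq:modular}\\
\phi(z+\nu\tau+\nu';\tau)&=(-1)^{2\iota(\nu)+2\iota(\nu')}\,\e\left(\frac{\iota(z)-\iota(z+\nu\tau)}{\tau}\right)\phi(z;\tau)\label{eq:elliptic}
\end{align}
for all elements of $\mathrm{SL}_2(\Z)$ and all $\nu,\nu'\in\Z^m$. It is \textbf{weak} if it is holomorphic and has no negative powers of $q$. The coefficient of $q^b$ is then a Laurent polynomial of degree $O(\sqrt b)$ in the $\e(z_i/2)$, see \cite{EZ}. The basic example is
\[
[z]=(z^{-1/2}-z^{1/2})\prod_{j>0}\frac{(1-q^jz)(1-q^j/z)}{(1-q^j)^2},\qquad z=\e(\zeta),
\]
which is odd, of weight $-1$ and index $\zeta^2/2$. We extend $[-]$ multiplicatively to virtual characters without constant term.

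Every Jacobi form in this paper is a weak one divided by a product of factors $[z]$. It therefore has a $q$-expansion with rational functions as coefficients.

\begin{lemma}\label{lem:poles}
Let $\ell(z)$ be a primitive integral linear form. Suppose that all $q$-coefficients of $\phi$ have poles of order at most $M\geq0$ along the divisors where $\e(\ell)$ is a primitive $N$-th root of unity. Then $\phi$ has a pole of order at most $M$ along $\ell=\nu\tau+\nu'$, for every $(\nu,\nu')\in\Q^2$ of order $N$ modulo $\Z^2$.
\end{lemma}
\begin{proof}
By \eqref{eq:modular} we may assume $\nu=0$. Near a general point of the divisor, the $q$-expansion converges for small $q$. So the Laurent coefficients of $\phi$ along the divisor can be computed termwise.
\end{proof}

\subsection{M-String Systems}

The following conditions are the modular ansatz, the refined Gopakumar--Vafa form, and the perturbative data of \cite[\S2, \S3.1]{DN}.

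\begin{definition}\label{def:system}
An \textbf{M-string system} of type $\g$ is a series
\[
\Zs=\sum_{k\in\Lambda_+}Z_k(\eps_1,\eps_2,\Delta;\tau)\,a^k,\qquad Z_0=1,
\]
with the following properties.
\begin{enumerate}
\item[(M1)] $Z_k$ is a Jacobi form of weight $0$ and index
\[
\iota_k=\tfrac12(k,k)\eps_1\eps_2+|k|\Delta(\Delta-\eps_1-\eps_2),
\]
and $Z_k\prod_{i}\prod_{j=1}^{k_i}[t^j][p^j]$ is weak.
\item[(M2)] There are $f_k\in\Z[t^{\pm1},p^{\pm1},x^{\pm1}][[q]]$ with
\[
\Zs=\PExp\left(\frac{\sum_{k\neq0}f_ka^k}{(1-t)(1-p)}\right).
\]
\item[(M3)] At $q=0$, we have $f_k=-(1-x)(1-\kappa/x)$ if $k$ is a root, and $f_k=0$ otherwise.
\end{enumerate}
\end{definition}

These conditions make sense degree by degree, and they are rigid.

\begin{lemma}\label{lem:rigidity}
Let $k\neq0$. Two series which satisfy (M1)--(M3) in degrees $\leq k$ and agree in degrees $<k$ also agree in degree $k$.
\end{lemma}
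\begin{proof}
The difference in degree $k$ is $(f_k-f_k')/(1-t)(1-p)$. By Lemma \ref{lem:poles}, $\phi=[t][p](Z_k-Z'_k)$ is a weak Jacobi form of weight $-2$. It vanishes at $q=0$ by (M3). Substituting $\eps_{1,2}=\eps_+\pm\eps_-$ and $\Delta=m+\eps_+$, its index becomes
\[
\left(1-\tfrac12(k,k)\right)\eps_-^2+\left(1+\tfrac12(k,k)-|k|\right)\eps_+^2+|k|\,m^2.
\]
The three coefficients add up to $2$. A non-zero holomorphic theta function of index $M\zeta^2$ has exactly $2M$ zeros modulo the lattice. So if $\phi\neq0$, its lexicographically first Taylor monomial in $\eps_-,\eps_+,m$ has degree at most $4$. By \eqref{eq:modular}, the coefficient of this monomial is a non-zero cusp form for $\mathrm{SL}_2(\Z)$ of weight at most $2$. There is no such form.
\end{proof}

\section{Factorization}\label{sec:fact}

\subsection{Admissible Series}

In this subsection $a$ and $w$ are arbitrary finite sets of variables. A monomial is \textbf{positive} if the vector formed by its total $a$-degree and its degrees in $q,x,p$ is lexicographically positive. A series is \textbf{admissible} if it equals $\PExp(f/(1-t))$ for some
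\[
f\in\Z[t^{\pm1},w^{\pm1}]((p))((x))[[q]][[a]]
\]
containing only positive monomials. Products of admissible series are admissible.

\begin{lemma}\label{lem:KS}
Let $m,m'$ be integral linear functions of the exponents of $a$ and $w$. Multiplying each monomial of an admissible series by $t^{mm'}$, or each by $(-1)^mt^{-\binom m2}$, gives an admissible series.
\end{lemma}
\begin{proof}
We use \cite[\S6.1, Thm.~9]{KS}. It concerns series $\PExp(f/(1-t))$ with $f\in\Z[t^{\pm1/2}][[u_1,\dots,u_n]]$ and $f(0)=0$. It states that this class is preserved when each $u^\gamma$ is multiplied by $(-t^{1/2})^{B(\gamma,\gamma)}$, for any symmetric integral matrix $B$.

Replace every monomial in $a,w,q,x,p$ occurring in $f$ by a separate variable $u_i$. Our operations then have the stated form, up to rescaling the $u_i$ by powers of $t^{1/2}$. Apply the theorem to each finite set of the $u_i$ and substitute back. The degree vectors in $f$ are positive and well-ordered, so each monomial receives only finitely many contributions. The result contains only integral powers of $t$.
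\end{proof}

\subsection{Residues at Torsion Points}

Let $F=1+\sum_{k\neq0}F_ka^k$ have coefficients in $\C((\eta))$. We call $F$ \textbf{simple} if $\eta\log F$ is regular at $\eta=0$. Its value there is the \textbf{residue} of $F$.

\begin{lemma}\label{lem:heat}
Let $F$ be simple, $s\in\C$, and $\ell$ a linear function on $\Lambda_+$. Then $\sum_ke^{\eta s(k,k)+\eta\ell(k)}F_ka^k$ is simple. Its residue depends only on $s$ and on the residue of $F$.
\end{lemma}
\begin{proof}
The factor $e^{\eta\ell(k)}$ rescales the $a_i$ by $1+O(\eta)$, so we may take $\ell=0$. Write the new series as $\exp(\eta^{-1}\sum_kL_ka^k)$. Then
\[
\partial_sL_k=\eta(k,k)L_k+\sum_{k'+k''=k}(k',k'')L_{k'}L_{k''},
\]
and both claims follow by induction on $|k|$.
\end{proof}

\begin{proposition}\label{prop:torsion}
Let $\Zs$ be an M-string system. Let $\omega=\nu\tau+\nu'$, with $\nu,\nu'\in\Q$, have order $N$ modulo $\Z+\Z\tau$. Write
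\[
\Z+\Z\tau+\Z\omega=\tfrac1d(\Z+\Z\tau'),\qquad d\in\Z_{>0},\ \tau'\in\mathbb H.
\]
For general $\eps_1$, the series
\begin{align*}
F&=\sum_k\e\left(\nu\left(\tfrac12(k,k)\eps_1-|k|\Delta\right)\right)Z_k(\eps_1,\omega+\eta,\Delta;\tau)\,a^k,\\
G&=\sum_kZ_k(d\eps_1,dN\eta,d\Delta;\tau')\,a^{Nk}
\end{align*}
are simple and have the same residue.
\end{proposition}
\begin{proof}
First let $\nu=0$. Then $d=N$, and we may take $\tau'=N\tau$. By (M2) both series are simple, with residue
\[
-\frac1{2\pi i}\sum_{n\in N\Z_{>0}}\frac1{n^2}\,\psi_n\left(\frac{\sum_k f_k|_{p=1}\,a^k}{1-t}\right).
\]
This holds for small $q$, and so the claim holds for all $\tau$ by analytic continuation.

In general, choose a primitive lattice vector $j=C\tau+D$ with $\omega/j\in\Q$, so that $\nu=C\omega/j$. Complete $(C,D)$ to a matrix in $\mathrm{SL}_2(\Z)$, which sends $\tau$ to some $\tilde\tau$. Let $\tilde F,\tilde G$ be the two series attached to $(\eps_1,\omega,\eta,\Delta)/j$ and $\tilde\tau$. The first case applies to them. By \eqref{eq:modular}, $\tilde F$ arises from $F$ by multiplying the coefficient of $a^k$ by
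\[
\e\left(C\iota_k(\eps_1,\eta,\Delta)/j\right).
\]

The vectors $dj/N$ and $dj\tilde\tau$ form an oriented basis of $\Z+\Z\tau'$. Comparing covolumes gives $\operatorname{Im}\tau'=d^2\operatorname{Im}\tau/N$, so the coefficient of $\tau'$ in $dj/N$ is $C/d$. By \eqref{eq:modular} again, $\tilde G$ arises from $G$ by multiplying the coefficient of $a^{Nk}$ by $\e\left(CN\iota_k(\eps_1,N\eta,\Delta)/j\right)$. Now
\[
N\iota_k(\eps_1,N\eta,\Delta)=\iota_{Nk}(\eps_1,\eta,\Delta)-(N-1)|Nk|\Delta\eta .
\]
Hence $F$ and $G$ are obtained from $\tilde F$ and $\tilde G$ by the same constant rescaling of $a$, followed by operations as in Lemma \ref{lem:heat} with the same $s$.
\end{proof}

\subsection{Cancellation of Poles}

For $0<|p|,|q|<1$ we set
\[
U_k=x^{|k|}Z_k(\eps_1,\eps_2,\Delta;\tau),\qquad U'_k=x^{|k|}Z_k(\eps_1,\tau,\Delta;\eps_2).
\]

\begin{proposition}\label{prop:cancel}
Let $c,n$ be coprime positive integers, $\gamma\in\Lambda_+$, and $\zeta$ a root of unity. The finite sum
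\[
W_\gamma=\sum_{ck+nl=\gamma}t^{-(k,l)}U_kU'_l
\]
has no pole along $p^nq^{-c}=\zeta$.
\end{proposition}
\begin{proof}
Locally the divisor is given by $\delta=0$, where $\delta=n\eps_2-c\tau-b/d$ and $b/d$ is in lowest terms. On it we have $\Z+\Z\tau+\Z\eps_2=\frac1d(\Z+\Z\tau')$ for some $\tau'$. The point $\eps_2$ has order $nd$ modulo $\Z+\Z\tau$, and $\tau$ has order $cd$ modulo $\Z+\Z\eps_2$.

Apply Proposition \ref{prop:torsion} with $\nu=c/n$ and $\eta=\delta/n$, and call the resulting series $F$. Apply it again with $\tau$ and $\eps_2$ exchanged, $\nu=n/c$ and $\eta=-\delta/c$, to get $F'$. Along the divisor, $\log F(a^c)$ and $\log F'(a^n)$ have simple poles. Their residues in $\delta$ are those of
\[
\log\sum_kZ_k(d\eps_1,\pm d^2\delta,d\Delta;\tau')\,a^{cndk}
\]
for the two choices of sign, so they are opposite. Therefore $F(a^c)F'(a^n)$ has no pole.

For $ck+nl=\gamma$, the product of the two twisting factors is $\e(-)$ of
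\[
-(k,l)\eps_1+(|k|+|l|)\Delta+\frac{(\gamma,\gamma)}{2cn}\eps_1-\frac{(c+n)|\gamma|}{cn}\Delta .
\]
So the coefficient of $a^\gamma$ in $F(a^c)F'(a^n)$ is $W_\gamma$ times a unit.
\end{proof}

\section{Factorization for M-Strings}\label{sec:strings}

\subsection{Rank One}

We identify a partition $\lambda$ with the set of monomials $u=t^{i-1}p^{s-1}$ for $1\leq i\leq\lambda_s$. Let $K_\lambda$ be their sum, and write $*$ for the dual character. The cotangent space of $\mathrm{Hilb}(\C^2)$ at $\lambda$ has character \cite[Ch.~5]{Nak}
\begin{align*}
T_\lambda&=\kappa K_\lambda+K_\lambda^*-(1-t)(1-p)K_\lambda K_\lambda^*\\
&=\sum_{u\in\lambda}\left(t^{\mathrm{arm}(u)+1}p^{-\mathrm{leg}(u)}+t^{-\mathrm{arm}(u)}p^{\mathrm{leg}(u)+1}\right).
\end{align*}
We set
\[
E_\lambda=\frac{\prod_{u\in\lambda}[xu][x/\kappa u]}{[T_\lambda]},\qquad
S(v)=\frac{[tv][pv]}{[v][\kappa v]},\qquad
\varphi(z)=\frac{[xz][\kappa z/x]}{[z][\kappa z]}.
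\]
The functions $S$ and $\varphi$ are elliptic, and $S(v/\kappa)=S(1/v)$. For a single variable $a$, define
\begin{multline}\label{eq:X}
X_n(z_1,\dots,z_n)=\sum_\lambda\ \sum_{I\sqcup J=\{1,\dots,n\}}a^{|\lambda|+|J|}E_\lambda
\prod_{i\in I,\,j\in J}S(z_i/z_j)\\
\times\prod_{i\in I}\prod_{u\in\lambda}S(z_i/u)\ \prod_{j\in J}\frac{\varphi(z_j)}{\prod_{u\in\lambda}S(u/z_j)}.
\end{multline}
The series $X_0$ is the $A_1$ M-string partition function of \cite{HIKLV}. The $X_n$ are expectation values of Nekrasov's $qq$-characters \cite{Nek}, in their elliptic form \cite{KP}.

Fix general $\eps_1,\eps_2,\Delta,\tau$. Let $V_n\subset\C[[a]]$ be spanned by the series $a^lX_{n-2l}(z)$ for $0\leq l\leq n/2$ and all $z$ at which the factors in \eqref{eq:X} are finite. Set $V_n=0$ for $n<0$.

\begin{lemma}\label{lem:qq}
Choose one such $z$ for each $l$. Then the series $a^lX_{n-2l}(z)=a^l+O(a^{l+1})$ form a basis of $V_n$.
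\end{lemma}
\begin{proof}
We study the poles of $X_n$ in $z_1$, starting with Nekrasov's cancellation. The character $H_\lambda=1-(1-t)(1-p)K_\lambda$ is the sum of the addable boxes of $\lambda$, minus $\kappa$ times the sum of the removable ones. Put
\[
Y_\lambda(z)=[H_\lambda/z]=[1/z]\prod_{u\in\lambda}S(u/z),\qquad P(z)=[xz][\kappa z/x].
\]
Apart from the $S(z_i/z_j)$ and a common denominator $[1/\kappa z_1]$, a summand depends on $z_1$ through $Y_\lambda(\kappa z_1)$ if $1\in I$, and through $P(z_1)/Y_\lambda(z_1)$ if $1\in J$. These have simple poles at the removable and at the addable boxes respectively.

Let $\mu=\lambda\cup\{u\}$. From $T_\mu-T_\lambda=H_\mu/u+\kappa uH_\lambda^*$ we get
\[
E_\mu\,Y_\lambda(\kappa u)=E_\lambda\,P(u)/Y_\mu(u).
\]
Moreover $Y_\mu(\kappa z)=Y_\lambda(\kappa z)S(z/u)$ and $1/Y_\lambda(z)=S(u/z)/Y_\mu(z)$. The functions $S(z/u)$ and $S(u/z)$ have opposite residues at $z=u$. Compare the summand for $\mu$ with $1\in I$ to the summand for $\lambda$ with $1$ moved to $J$. Their factors involving $z_2,\dots,z_n$ agree at $z_1=u$, so their poles cancel.

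The simple poles at $z_1=z_j$ cancel because $X_n$ is symmetric. By $S(v/\kappa)=S(1/v)$, the residue at $z_1=z_2/\kappa$ is a constant times
\[
a\,\varphi(z_2)\prod_{i>2}S(z_i/z_2)\cdot X_{n-2}(z_3,\dots,z_n),
\]
which lies in $aV_{n-2}$. The same holds at every $z_1=\kappa^{\pm1}z_j$.

So modulo $aV_{n-2}$, which is finite-dimensional by induction, $X_n$ is an elliptic function of $z_1$ with at most one simple pole, at $z_1=1/\kappa$. It is therefore independent of $z_1$, and by symmetry of all $z_i$. The lemma follows by induction on $n$.
\end{proof}

By Lemma \ref{lem:qq} there are unique $c^n_{jl}$ such that $\sum_jF_ja^j$ lies in $V_n$ if and only if
\begin{equation}\label{eq:relations}
F_j=\sum_{0\leq l\leq n/2}c^n_{jl}F_l\qquad\text{for all }j>n/2.
\end{equation}
Explicitly, let $M_{lj}$ be the coefficient of $a^j$ in the $l$-th basis vector. Then
\begin{equation}\label{eq:chains}
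c^n_{jl}=\sum(-1)^{m-1}M_{l_0l_1}M_{l_1l_2}\cdots M_{l_{m-1}l_m},
\end{equation}
summed over all chains $l=l_0<\dots<l_{m-1}\leq n/2<l_m=j$.

\begin{lemma}\label{lem:coefficients}
\begin{enumerate}
\item[(a)] $c^n_{jl}$ is a Jacobi form of weight $0$ and index
\[
(j-l)\left((j+l-n)\eps_1\eps_2+\Delta(\Delta-\eps_1-\eps_2)\right).
\]
It is invariant under $t\leftrightarrow p$ and under $x\mapsto\kappa/x$.
\item[(b)] It has poles only where $\eps_1$ or $\eps_2$ is a torsion point.
\item[(c)] At $q=0$, the relations \eqref{eq:relations} hold for
\[
R(a)\cdot\PExp\left(-\frac{(1-x)(1-\kappa/x)}{(1-t)(1-p)}\,a\right)
\]
whenever $R$ is a polynomial with $a^nR(1/a)=R(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $\beta=\Delta(\Delta-\eps_1-\eps_2)$. The functions $S$, $\varphi$, $E_\lambda$ have weight $0$ and indices $-\eps_1\eps_2$, $\beta$, $|\lambda|^2\eps_1\eps_2+|\lambda|\beta$. So the coefficient of $a^j$ in $X_n$ has index $j(j-n)\eps_1\eps_2+j\beta$. Both symmetries are visible in \eqref{eq:X}. Now use \eqref{eq:chains}.

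(b) Since $c^n_{jl}$ does not depend on $z$, its poles come from the $[T_\lambda]$. In \eqref{eq:X}, fix $I$, $J$ and $|\lambda|=m$, and expand in $q$ and then in $z$. By localization, each coefficient is an equivariant Euler characteristic on $\mathrm{Hilb}^m(\C^2)$. This scheme is proper over $\mathrm{Sym}^m\C\times\mathrm{Sym}^m\C$, so the denominator divides $\prod_{i\leq m}(1-t^i)(1-p^i)$. Lemma \ref{lem:poles} gives the claim.

(c) At $q=0$, the series $X_0$ is the displayed plethystic exponential. This is the Cauchy identity for Macdonald polynomials with both alphabets specialized \cite[VI, (4.13) and (6.17)]{Mac}. Also $S$ and $\varphi$ tend to $1$ at $0$ and $\infty$, so $X_n\to(1+a)X_{n-1}$ as $z_n\to0$. Hence \eqref{eq:relations} holds for all $a^l(1+a)^{n-2l}X_0$, and these span the series in question.
\end{proof}

\subsection{An Admissible Basis}

Specialize \eqref{eq:X} to $z_i=t^{i-1}/x$. Then $\varphi(z_1)=0$ and $S(z_i/z_{i+1})=0$, so only $J=\emptyset$ contributes. The product over $I$ telescopes, and $X_n$ becomes $\Psi(t^{-n};a)$, where
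\begin{equation}\label{eq:Psi}
\Psi(w;a)=\sum_\lambda\frac{a^{|\lambda|}}{[T_\lambda]}\prod_{u\in\lambda}\frac{[x/\kappa u]\,[xu/p]\,[xuw]}{[xuw/p]}.
\end{equation}

\begin{lemma}\label{lem:Psi}
The series $\Psi(w;a)$ is admissible.
\end{lemma}
\begin{proof}
It suffices to treat the sum over partitions with at most $M$ rows, for every $M$. Put $m_s=\lambda_s-\lambda_{s+1}$. Split $T=T_\lambda$ as $T_++T_0+T_-$ by the sign of the exponent of $p$, so that
\[
T_0=\sum_s(t+\dots+t^{m_s}),\qquad
T_-=\sum_{s<s'}p^{s-s'}t^{\lambda_s-\lambda_{s'}}(t+\dots+t^{m_{s'}}).
\]
With $A=xK_\lambda^*/\kappa+xK_\lambda(1/p+w-w/p)$, the summand for $\lambda$ is
\[
\frac{(a\kappa/x)^{|\lambda|}}{\prod_s(t;t)_{m_s}}\cdot\frac{(-1)^{\operatorname{rk}T_-}}{\det T_-}\cdot
\PExp\left(T_++T_-^*-A+\frac{q\,(T+T^*-A-A^*)}{1-q}\right).
\]
Summing geometric series, the argument of $\PExp$ is $\Phi(t^{m_1},\dots,t^{m_M})/(1-t)$. Here $\Phi(w_1,\dots,w_M)$ is independent of $\lambda$ and contains only positive monomials.

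By Euler's identity, the series
\[
\PExp\left(\frac{\Phi(w_1,\dots,w_M)}{1-t}\right)\prod_{s=1}^M\sum_{m_s\geq0}\frac{a_s^{m_s}}{(t;t)_{m_s}}
\]
is admissible. Substituting $w_s=t^{m_s}$ amounts to the first operation of Lemma \ref{lem:KS}, followed by $w_s=1$. The factor $(-1)^{\operatorname{rk}T_-}/\det T_-$ is a composition of both operations and a rescaling of the $a_s$ by monomials. Finally set $a_s=(a\kappa/x)^s$.
\end{proof}

\subsection{Existence}

Given $k\in\Lambda_+$ and $i$, write $k=k^\circ+j\alpha_i$ with $j=k_i$, and put $n=-(k^\circ,\alpha_i)\geq0$. Then $(k,\alpha_i)=2j-n$. If this number is positive, we consider the relation
\begin{equation}\label{eq:recursion}
Z_k=\sum_{0\leq l\leq n/2}c^n_{jl}\,Z_{k^\circ+l\alpha_i}.
\end{equation}
Every $k\neq0$ has such an $i$, because $(k,k)>0$.

\begin{theorem}\label{thm:existence}
There is a unique M-string system of type $\g$. It satisfies \eqref{eq:recursion} whenever $(k,\alpha_i)>0$. It is invariant under $t\leftrightarrow p$ and under $x\mapsto\kappa/x$.
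\end{theorem}
\begin{proof}
Uniqueness is Lemma \ref{lem:rigidity}. Suppose that the $Z_{k'}$ with $k'<k$ have been constructed with all the stated properties. Choose $i$ with $(k,\alpha_i)>0$ and define $Z_k$ by \eqref{eq:recursion}. From now on we only consider degrees $\leq k$. By Lemma \ref{lem:coefficients}, $Z_k$ is a Jacobi form of weight $0$ and index $\iota_k$ with both symmetries. Its poles lie over torsion values of $\eps_1$ or $\eps_2$.

We first prove (M2). Consider the unitriangular operator
\[
\mathcal S\left(\sum_{k'}C_{k'}a^{k'}\right)=\sum_{k'}C_{k'}a^{k'}\,\Psi\left(t^{(k',\alpha_i)};a_i\right).
\]
It preserves admissibility, by Lemma \ref{lem:Psi} and by Lemma \ref{lem:KS} applied to $C(a)\Psi(w;a')$. Write $\Zs=\mathcal S(C)$. The series $a^l\Psi(t^{2l-n};a)$ form a basis of $V_n$. So the relations \eqref{eq:recursion} for the chosen $i$ say that $C$ is supported on the monoid $\{k':(k',\alpha_i)\leq0\}$. The same is then true for $\PLog C$, and in particular $(\PLog C)_k=0$.

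Call a coefficient \emph{good} if $1-t$ times it lies in $\Z[t^{\pm1}]((p))((x))[[q]]$. Suppose that $\PLog C$ is good in all degrees $<k'$. Let $C'$ be the admissible series obtained by keeping only those terms of $\PLog C$. Then
\[
(\PLog\Zs)_{k'}=(\PLog\mathcal S(C'))_{k'}+(\PLog C)_{k'},
\]
and the first term on the right is good. By induction on $k'$, $\PLog C$ is good in all degrees $<k$. Taking $k'=k$ shows that $(\PLog\Zs)_k$ is good.

The $q$-coefficients of $f_k=(1-t)(1-p)(\PLog\Zs)_k$ are Laurent polynomials divided by cyclotomic polynomials in $t$ and in $p$. Goodness excludes the former, and symmetry excludes the latter. Goodness also gives integrality. This proves (M2).

At a primitive $N$-th root of unity in $t$ or $p$, (M2) shows that $\log\Zs$ has a simple pole, supported in degrees $N\Lambda_+$. So the $q$-coefficients of $Z_k$ have poles of order at most $\sum_{i'}\lfloor k_{i'}/N\rfloor$ there. By Lemma \ref{lem:poles} this gives (M1).

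The series prescribed by (M3) is the product of the plethystic exponential in Lemma \ref{lem:coefficients}(c), with $a=a_i$, and the contribution of the positive roots other than $\alpha_i$. The reflection $s_i$ permutes these roots. So the coefficient of $a^{k^\circ}$ in the second factor is a polynomial $R(a_i)$ with $a_i^nR(1/a_i)=R(a_i)$. Thus the prescribed series satisfies \eqref{eq:recursion} at $q=0$, which gives (M3).

By Lemma \ref{lem:rigidity}, all choices of $i$ yield the same $Z_k$. So $Z_k$ satisfies all the relations \eqref{eq:recursion}, and the induction continues.
\end{proof}

\begin{proposition}\label{prop:special}
\begin{enumerate}
\item[(a)] $U_k$ is invariant under $x\mapsto y=\kappa q/x$.
\item[(b)] At $x=1$ and at $x=\kappa$ we have $\Zs=1$.
\item[(c)] At $x=p$ we have $\Zs=\prod_{\alpha>0}(1-a^\alpha)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) By \eqref{eq:elliptic}, $Z_k|_{x\mapsto qx}=(\kappa/qx^2)^{|k|}Z_k$. Combine this with the symmetry $x\mapsto\kappa/x$.

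(b) At these values $E_\lambda=0$ for $\lambda\neq\emptyset$, so $Z_{j\alpha_i}=0$ for $j>0$. For every other $k\neq0$, the right-hand side of \eqref{eq:recursion} does not involve $Z_0$. The claim follows by induction.

(c) By (b), each $f_k$ is divisible by $(1-x)(1-\kappa/x)$. So at $x=p$ the denominator in (M2) cancels, and $Z_k|_{x=p}$ is weak by Lemma \ref{lem:poles}. Its index is $(\frac12(k,k)-|k|)\eps_1\eps_2$. If the index is non-zero, it is indefinite and the form vanishes. Otherwise the form is constant, as it has weight $0$. In both cases it equals its value at $q=0$, which is given by (M3).
\end{proof}

\section{Wall-Crossing}\label{sec:wall}

\subsection{The Index}

By (M2), expanding $U_k$ first in $q$ and then in $t,p$ gives a series with integer coefficients. We call it the \textbf{standard expansion}. It is the one used in \eqref{eq:index}.

\begin{theorem}\label{thm:main}
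Let $\g$ be of type $A$, $D$ or $E$.
\begin{enumerate}
\item[(a)] Each monomial occurs in the standard expansion of only finitely many $U_k$. The sum $\Sigma_\g=\sum_kU_k$ is an $S_3\times\Z_2$-invariant element of $\Oc$, and so is $\mathcal I_\g$.
\item[(b)] We have $\mathcal I_\g=\PExp(\chi_{d_1}+\dots+\chi_{d_r}+\Omega F_\g)$ for an invariant $F_\g\in\Oc$.
\end{enumerate}
\end{theorem}

We prove this by comparing the standard expansion with a family of others.

\subsection{Valuations}

Let $\sigma>0$ be irrational and $\xi\in\mathbb R$. Give $t,p,q,x$ the weights $0,\sigma,1,\xi$. Let $\Hc_{\sigma,\xi}$ be the ring of series in $p^{\pm1/2},q^{\pm1/2},x^{\pm1/2}$ over $\Q(t^{1/2})$ with finitely many monomials below any given weight. The lowest weight defines a valuation $v$ on this domain and on its fraction field.

The weak Jacobi forms in (M1) lie in $\Hc_{\sigma,\xi}$, and the denominators in (M1) are units. This holds with nome $q$ and with nome $p$. So $U_k$ and $U'_k$ have expansions in $\Hc_{\sigma,\xi}$. They do not depend on $\xi$, and we call them the \textbf{$\sigma$-expansions}.

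Let $\pi(\lambda,n)$ be the summand for $\lambda$ in $\Psi(t^{-n};x)$. By \eqref{eq:chains} and \eqref{eq:recursion}, each $U_k$ is a finite signed sum of products
\begin{equation}\label{eq:terms}
\Pi=\prod_i\pi(\lambda^{(i)},n_i),\qquad\sum_i|\lambda^{(i)}|=|k|.
\end{equation}
We fix such an expression for every $k$ and call these products the \textbf{terms} of $U_k$.

\begin{lemma}\label{lem:valuation}
We have $v(\pi(\lambda,n))=\sum_s\lambda_sg_s$, for numbers $g_s$ depending only on $\sigma,\xi$ and $s$.
\begin{enumerate}
\item[(a)] Let $\xi=\frac{1+\sigma}2$. Then $g_s\geq\max(\sigma,\sigma^2/4)$, and $g_s=s\sigma$ if $s\sigma\leq\frac12$. Moreover,
\[
v(U_k)\geq\sigma|k|,\qquad v(U'_l)\geq\max\left(1,\tfrac1{4\sigma}\right)|l|.
\]
\item[(b)] Let $\xi=\sigma$. Then $v(U_k)\geq\sigma|k|$ and $v(U_l')\geq|l|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $u_+=\max(u,0)$. If $z\neq1$ is a monomial in $t,p,x$ of weight $u$, then $v([z])$ equals
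\[
h(u)=-\tfrac12|u|-\sum_{j>0}(|u|-j)_+ .
\]
This is the piecewise linear function which agrees with $-u^2/2$ on $\Z$. As $t$ has weight $0$, we may set $t=1$ in all characters when computing $v$. Then $T_\lambda$ becomes $\kappa K_\lambda+K^*_\lambda$, and \eqref{eq:Psi} gives $g_s=g((s-1)\sigma)$ with
\[
g(u)=\xi+h(u+\xi)+h(u+\sigma-\xi)-h(u+\sigma)-h(u).
\]
The function $g$ has period $1$, is concave away from $\Z\cup(\Z-\sigma)$, and satisfies $g(-\sigma)=g(0)$. Hence $g\geq g(0)$.

In case (a), $h(\sigma-\xi)=h(\xi-1)=h(\xi)+\xi-\frac12$. This gives
\[
g(0)=\sigma+\sum_{j>0}(\sigma-j)_+-\sum_{j>0}(\sigma+1-2j)_+=\sum_{j\geq0}(\sigma-2j)_+,
\]
which is at least $\max(\sigma,\sigma^2/4)$. If $s\sigma\leq\frac12$, all four arguments of $h$ in $g_s$ lie in $[-1,1]$, and we find $g_s=s\sigma$. The bound for $U_k$ follows from \eqref{eq:terms}. For $U'_l$, exchange $p$ and $q$ and divide all weights by $\sigma$, which replaces $\sigma$ by $1/\sigma$.

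In case (b), $g$ is the constant $\sigma$. For $U'_l$ we also exchange $x$ and $y$, using Proposition \ref{prop:special}(a) and $v(y)=v(q)$.
\end{proof}

\subsection{The Double Sum}

By Lemma \ref{lem:valuation}(a), the sum \eqref{eq:double} of $\sigma$-expansions converges. We denote it by $W^\sigma$. It is a formal series in $p,q,x$ over $\Q(t)$.

\begin{proposition}\label{prop:wall}
The series $W^\sigma$ is independent of $\sigma$.
\end{proposition}
\begin{proof}
Fix a monomial, and let $\sigma$ vary in a compact subinterval of $(0,\infty)$. By Lemma \ref{lem:valuation}(a), only finitely many pairs $(k,l)$ contribute to its coefficient. Their expansions change at only finitely many rational values of $\sigma$. Let $c/n$ be one of them, in lowest terms, and put $u=p^nq^{-c}$. It suffices to show that each $W_\gamma$ from Proposition \ref{prop:cancel} has the same expansion on both sides of $c/n$.

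Take a common denominator from (M1) and write $W_\gamma=\Phi/(B(u)\Theta)$. Here $\Phi$ is holomorphic for $0<|p|,|q|<1$ and $t,x\in\C^*$, and $B(u)$ collects the finitely many factors $1-u^{j}$ with $j\in\Z\setminus\{0\}$. The expansion of $1/\Theta$ does not change near $c/n$.

By Proposition \ref{prop:cancel}, $\Phi/B(u)$ is holomorphic. Decompose $\Phi$ under the compact torus which rotates $p,q,x$ and fixes $u$. Each component is a monomial times a Laurent polynomial in $t$ and $u$, by the degree bound for weak Jacobi forms. Averaging over the torus shows that each component is divisible by $B(u)$. So the expansion of $\Phi/B(u)$ is also the same on both sides.
\end{proof}

\subsection{Limit Computation}

In this subsection $\xi=\frac{1+\sigma}2$. We regard standard expansions as elements of $\Q(t)((p))((x))[[q]]$, where they are also defined for single terms.

\begin{proposition}\label{prop:limit}
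Each monomial in $p,q,x$ occurs in the standard expansion of only finitely many $U_k$, and $\sum_kU_k=W^\sigma$.
\end{proposition}
\begin{proof}
Fix a monomial $\mathsf m$. Its weight is $A\sigma+B$ for constants $A,B$. For small $\sigma$, Lemma \ref{lem:valuation}(a) shows that the summands of $W^\sigma$ with $l\neq0$ do not contain $\mathsf m$. It remains to compare the two expansions of $\sum_kU_k$.

Let $\Pi$ be a term of $U_k$ with $k\neq0$, and let $\ell$ be the largest number of rows of its partitions. Its denominator consists of factors $[t^ip^j]$ with $|j|\leq\ell$ and $[xt^ip^j]$ with $-1\leq j\leq\ell-2$. These are units of $\Hc_{\sigma,\xi}$, so $\Pi$ has a $\sigma$-expansion. If $\ell\sigma\leq\frac12$, the arguments of the first kind have weights in $(-1,1)$, and those of the second kind in $(0,1)$. In this range the $\sigma$-expansion of $\Pi$ is the standard one.

Suppose that $\mathsf m$ occurs in the $\sigma'$-expansion of $\Pi$ for some $\sigma'$ such that $\ell'=\lfloor1/(2\sigma')\rfloor$ is at most $\ell$. One of the partitions has a box in each of the rows $1,\dots,\ell'$. So Lemma \ref{lem:valuation}(a) gives $A\sigma'+B\geq\sigma'\left(|k|+\binom{\ell'}2\right)$, and hence
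\begin{equation}\label{eq:bound}
|k|+\binom{\ell'}2\leq|A|+2|B|(\ell'+1).
\end{equation}
This bounds both $\ell'$ and $|k|$ in terms of $\mathsf m$.

If $\mathsf m$ occurs in the standard expansion of $\Pi$, we can choose $\sigma'$ with $\ell'=\ell$. So this happens for only finitely many terms. For small $\sigma$ they all satisfy $\ell\sigma\leq\frac12$.

If instead $\mathsf m$ occurs in the $\sigma$-expansion of a term with $\ell\sigma>\frac12$, we can take $\sigma'=\sigma$. For small $\sigma$ this contradicts the bound on $\ell'$.

So for small $\sigma$ the coefficient of $\mathsf m$ is the same in both expansions. We conclude by Proposition \ref{prop:wall}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Convergence follows from Proposition \ref{prop:limit} by expanding the coefficients in $t$. Exchanging $p$ and $q$ turns $W^\sigma$ into $W^{1/\sigma}$. So $\Sigma_\g$ is invariant under $p\leftrightarrow q$.

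The standard expansion of each $U_k$ is invariant under $t\leftrightarrow p$ by Theorem \ref{thm:existence}. It is invariant under $x\leftrightarrow y$ by Proposition \ref{prop:special}(a), since the denominator in (M1) does not involve $x$. These three involutions generate $S_3\times\Z_2$.

Let $p_1^{e_1}p_2^{e_2}p_3^{e_3}x^c$ occur in $\Sigma_\g$. By construction $e_3\geq0$. By symmetry, $e_i\geq0$ and $e_i+c\geq0$ for all $i$. These are exactly the monomials of $\Oc$.
\end{proof}

\subsection{Multiplets}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
We compute $\mathcal I_\g$ modulo two prime ideals of $\Oc$. Both computations use the relation between heights and degrees \cite{Kos},
\[
\sum_{\alpha>0}z^{|\alpha|}=\sum_{j=1}^r\frac{z-z^{d_j}}{1-z}.
\]

Reducing modulo $(y,p_3)$ means taking the coefficient of $q^0$. Here (M3) gives
\[
\PLog\mathcal I_\g\equiv\frac{x-\kappa}{(1-t)(1-p)}\left(r-\frac{1-x}x\sum_{\alpha>0}x^{|\alpha|}\right)
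=\sum_j\frac{x^{d_j-1}(x-\kappa)}{(1-t)(1-p)}.
\]
In particular, $\mathcal I_\g$ has constant term $1$, so $\PLog\mathcal I_\g\in\Oc$.

Reducing modulo $(x-p_2,\,y-p_1p_3)$ means setting $x=p$. By Lemma \ref{lem:valuation}(b), the double sum $W^\sigma=\Sigma_\g$ converges in $\Hc_{\sigma,\sigma}$, where this substitution is continuous. For $l\neq0$, $U'_l$ vanishes at $x=p$, by Proposition \ref{prop:special}(b) and \eqref{eq:elliptic} for the nome $p$. So Proposition \ref{prop:special}(c) gives $\Sigma_\g\equiv\prod_{\alpha>0}(1-p^{|\alpha|})$. As $\mathsf f\equiv p/(1-p)$, we get
\[
\PLog\mathcal I_\g\equiv\sum_j\frac{p^{d_j}}{1-p}.
\]

In both cases the result is the reduction of $\sum_j\chi_{d_j}$. Hence the invariant element $\PLog\mathcal I_\g-\sum_j\chi_{d_j}$ lies in both ideals and in all their images under $S_3\times\Z_2$.

Finally, $\Oc/(x-p_2)=\Z[[p_1,p_2,p_3,y]]/\left(p_2(y-p_1p_3)\right)$, so
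\[
(x-p_2)=(x,p_2)\cap(x-p_2,\,y-p_1p_3).
\]
Neither of these two primes contains any of the other five factors $x-p_i$, $y-p_i$ of $\Omega$. By symmetry the same holds for each factor. We may therefore divide $\PLog\mathcal I_\g-\sum_j\chi_{d_j}$ by the six factors one after another. The $1-p_i$ are units, so this element equals $\Omega F_\g$ with $F_\g\in\Oc$. Since $\Omega$ is invariant and $\Oc$ is a domain, $F_\g$ is invariant.
\end{proof}

\end{document}
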